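\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{{\bf D}}
\newcommand{\Lam}{\mathcal L}
\newcommand{\db}{\overline{\partial}}
\newcommand{\EE}{\mathbb E}
\newcommand{\Aut}{\mathrm{Aut}(\D)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Abelian differentials on hyperbolic laminations]
{Abelian differentials and the curvature threshold on hyperbolic laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57R30; 30F}
\keywords{Riemann surface lamination, abelian differential, universal solenoid}

\begin{abstract}
The continuous holomorphic quadratic differentials of a non-trivial compact hyperbolic lamination are known to form an infinite dimensional space. We extend this to every line bundle which is not obstructed by a certain positive measure. For minimal laminations this condition is exact, up to passing to a covering. Abelian differentials are the critical case: they form an infinite dimensional space if there is no invariant transverse measure, and they all vanish for a generic complex structure on the universal solenoid.
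\end{abstract}

\maketitle

\section{Introduction}

A \textit{Riemann surface lamination} $\Lam$ of a compact metrizable space $X$ is given by \textit{flow boxes} $B\times T$, with $B$ a disc, whose transition maps send plaques $B\times\{t\}$ holomorphically to plaques. We always assume that the leaves are hyperbolic, and we call $\Lam$ \textit{trivial} if $X$ is a finite union of compact leaves. D.~Sullivan \cite{Su2} embedded the Teichm\"uller space of $\Lam$ as an open set in the Banach space of continuous holomorphic quadratic differentials. B.~Deroin \cite{De1} showed that this space has infinite dimension when some leaf is simply connected. S.~Alvarez and G.~Smith \cite{AS} extended this to all non-trivial laminations.

Our aim is to find how far the square of the canonical bundle $K$ can be lowered in this theorem. Give the leaves their metric of curvature $-1$, with area $dA$ and Laplacian $\Delta$. For a holomorphic line bundle $E$, let $H(E)$ be the Banach space of continuous sections which are holomorphic along the leaves. The \textit{curvature} of a hermitian metric on $E$ is the function $c_E=-\Delta\log|e|$, where $e$ is a local holomorphic frame. Thus $c_K=1$, and quadratic differentials have curvature $2$.

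\begin{defn}
Let $c$ be a function on $X$. A \textit{$c$-measure} is a non-zero finite positive measure which in every flow box has the form $\int e^{u_t}dA\,d\tau(t)$, where $u_t$ is locally integrable on the plaque and $\Delta u_t\geq c$ as distributions. The bundle $E$ is \textit{obstructed} if there is a $(c_E-1)$-measure. We denote by $a(\Lam)$ the least number $a$ for which there is a $(-a)$-measure.
\end{defn}

Being obstructed does not depend on the metric of $E$, since a change of metric is compensated by multiplying the measure by a positive function. We shall see that $0\leq a(\Lam)\leq1$, and that $a(\Lam)=0$ exactly when there is an invariant transverse measure.

\begin{thm}\label{main}
Let $\Lam$ be non-trivial. If $E$ is not obstructed, in particular if $c_E>1-a(\Lam)$ everywhere, then $H(E)$ is infinite dimensional. Moreover its elements take arbitrary prescribed values at any finite set of points lying on non-compact leaves.
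\end{thm}

For $E=K^2$ this contains the theorems of Deroin and Alvarez--Smith. It covers abelian differentials, and some range of smaller curvatures, when there is no invariant transverse measure. For a locally free action of the affine group it covers every bundle of positive curvature.

For abelian differentials we can also allow invariant measures. Call \textit{current} a bounded linear form $\mu$ on continuous leafwise $2$-forms, and put $d\mu(\alpha)=\mu(d\alpha)$. Say that $\Lam$ satisfies the \textit{Poincar\'e inequality} if, for some constant $C$, every current $\mu$ is at distance at most $C\|d\mu\|$ from the closed currents. This condition does not involve the complex structure.

\begin{thm}\label{abelian}
If $\Lam$ is non-trivial and satisfies the Poincar\'e inequality, then $H(K)$ is infinite dimensional. This applies when there is no invariant transverse measure, and to inverse limits of infinite towers of finite coverings whose Cheeger constants are bounded below.
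\end{thm}

The next two results show that Theorem \ref{main} is sharp. A lamination \textit{covers} $\Lam$ if it has a continuous map onto $X$ which is a holomorphic covering on each leaf.

\begin{thm}\label{converse}
Let $\Lam$ be minimal. There is a lamination of a compact space $\widehat X$ with a simply connected leaf, covering $\Lam$ by a map $\pi:\widehat X\to X$, such that for every $E$,
\[ H(\pi^*E)=\pi^*H(E)\quad\Longleftrightarrow\quad E\text{ is obstructed}.\]
\end{thm}

For example, let $E$ have degree $d$ on a closed surface of genus $g\geq2$. Then $E$ has an infinite dimensional space of sections on every non-trivial lamination covering the surface if and only if $d>2g-2$. By contrast, the Riemann--Roch theorem of A.~Connes (see \cite{Gh}) gives \textit{measurable} families of holomorphic sections as soon as $d>g-1$, when there is an invariant measure.

\begin{thm}\label{solenoid}
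For a residual set of complex structures on the universal hyperbolic solenoid, $H(K)=0$.
\end{thm}

So Deroin's theorem fails completely for abelian differentials, even on a minimal lamination all of whose leaves are discs. Theorems \ref{abelian} and \ref{solenoid} show that an obstructed bundle can behave in both ways on $\Lam$ itself. We do not give a criterion deciding between them without passing to a covering.

The classical way to produce sections is to sum fuchsian series. It was carried over to laminations by \'E.~Ghys \cite{Gh} and Deroin \cite{De1,De2}. J.~E.~Forn\ae ss and E.~F.~Wold \cite{FW} also work on the universal covers to solve the $\db$-equation in high powers of a positive bundle; for the $L^2$ theory see B.~Berndtsson and N.~Sibony \cite{BS}. Absolute convergence of fuchsian series requires curvature greater than $1$, so they miss abelian differentials. We argue instead by duality, as Sullivan did for foliation cycles \cite{Su1}. The gain from a vector field in Lemma \ref{basic} is in the spirit of H.~Donnelly and C.~Fefferman \cite{DF}. For the converse we use random meromorphic sections, which are Poisson relatives of the invariant Gaussian functions of \cite{ST}.

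Section \ref{measures} collects the properties of $c$-measures. In Section \ref{transposed} we show that $\db$ has closed range, and in Section \ref{proofs} we deduce Theorems \ref{main} and \ref{abelian}. The random sections are built in Section \ref{random} and used in Section \ref{covering} to prove Theorem \ref{converse}. Section \ref{sol} treats the solenoid.

\section{Logarithmically subharmonic measures}\label{measures}

\textit{Smooth} will mean smooth along the leaves, with all leafwise derivatives continuous on $X$. Hermitian metrics, partitions of unity and the functions $c$ are taken smooth. Flow boxes are relatively compact in larger ones over which $E$ is trivial.

Let $Y$ be the space of holomorphic covering maps $y$ from the unit disc $\D$ onto a leaf, with the topology of locally uniform convergence. By the uniformization theorem of A.~Candel and A.~Verjovsky \cite{Ca,Ve}, the hyperbolic metric is smooth, and the $1$-jet at $0$ identifies $Y$ with the unit tangent bundle of $\Lam$. In particular $Y$ is compact, and the injectivity radius of the leaves is greater than some $r_0>0$.

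In a flow box, let $\psi$ be the plaquewise logarithmic potential of $c\,dA$, so that $\Delta\psi=c$. It depends continuously on $c$ for the uniform norm.

\begin{lem}\label{criterion}
A non-zero finite positive measure $\nu$ is a $c$-measure if and only if, in the flow boxes of a cover,
\begin{equation}\label{test}
\int \Delta\varphi\;|e^{q(z)}|\,e^{-\psi}\,d\nu\geq0
\end{equation}
for every polynomial $q$ and every smooth $\varphi\geq0$ with compact support.
\end{lem}

\begin{proof}
A function $f\geq 0$ has subharmonic logarithm if and only if $|e^q|f$ is subharmonic for every polynomial $q$ \cite[Theorem 2.6.5]{Ra}. So $c$-measures satisfy \eqref{test}. Conversely, disintegrate $\nu=\int\nu_t\,d\tau(t)$. Apply \eqref{test} to products $\varphi_1(z)\varphi_2(t)$, with $\varphi_1$ and $q$ in countable dense families. For almost every $t$ we get $e^{-\psi}\nu_t=f_t\,dA$ with $|e^q|f_t$ subharmonic for all $q$. Take $u_t=\psi+\log f_t$.
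\end{proof}

\begin{lem}\label{basic}
{\rm (i)} If there is no $c$-measure, there is no $(c-\varepsilon)$-measure for some $\varepsilon>0$.

{\rm (ii)} If $\nu$ is a $c$-measure and $\xi$ is a smooth leafwise vector field, then
\[\int(c-2\dv\xi-|\xi|^2)\,d\nu\leq0.\]

{\rm (iii)} The $0$-measures are the products of $dA$ with an invariant transverse measure.
\end{lem}

\begin{proof}
(i) By Lemma \ref{criterion}, a weak limit of $(c-1/n)$-measures of mass $1$ is a $c$-measure.

(ii) If $u$ is smooth and $\Delta u\geq c$, then
\[\Delta e^u=(\Delta u+|\nabla u|^2)e^u\geq(c-|\xi|^2)e^u+2\langle\xi,\nabla e^u\rangle .\]
Mollifying the subharmonic function $u-\psi$ extends this to the $u_t$, in the sense of distributions. Test it against the functions of a partition of unity and add.

(iii) The densities $f$ of a $0$-measure $\nu$ are subharmonic, so $\Delta\nu$ is a positive measure. Its mass is $\int\Delta 1\,d\nu=0$. Thus $f$ is harmonic and positive, and $0\leq\Delta\log f=-|\nabla\log f|^2$ shows that it is constant. The converse is clear.
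\end{proof}

Harmonic measures exist \cite{Gar}, and their densities extend to positive harmonic functions $f$ on the universal covers of the leaves. Harnack's inequality gives $|\nabla\log f|\leq1$, so they are $(-1)$-measures. Together with Lemma \ref{basic}, this shows that $a(\Lam)$ is well defined, lies in $[0,1]$, and vanishes exactly when there is an invariant transverse measure. By compactness of $X$, a bundle with $c_E>1-a(\Lam)$ is not obstructed.

\begin{rem}
If a smooth function $w>0$ satisfies $\Delta w\leq-\lambda w$, then (ii) with $\xi=2\nabla\log w$ gives $a(\Lam)\geq4\lambda$. The orbits of a locally free action of the orientation preserving affine group are modelled on the upper half-plane. They carry the unit field $y\,\partial/\partial y$, of divergence $-1$, so $a(\Lam)=1$ in that case.
\end{rem}

\section{The transposed Cauchy--Riemann operator}\label{transposed}

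Let $C(E)$ and $C^{0,1}(E)$ be the Banach spaces of continuous sections and of continuous $E$-valued $(0,1)$-forms. We define the leafwise operator $\db$ on the sections whose distributional derivative lies in $C^{0,1}(E)$. It is closed and densely defined, with kernel $H(E)$. Its transpose $\db^{\,t}$ acts on bundle valued measures $\mu\in C^{0,1}(E)^*$. We write $|\mu|$ for the total variation, and normalize the norms so that integration against a section $h$ of $K\otimes E^*$ on a plaque has total variation $|h|\,dA$. If $h$ is holomorphic and not identically zero, then
\begin{equation}\label{logh}
\Delta\log|h|\geq c_E-1 .
\end{equation}

\begin{lem}\label{local}
In a flow box, each $\mu$ in the domain of $\db^{\,t}$ is within $C\|\db^{\,t}\mu\|$, in total variation, of a measure
\[\alpha\longmapsto\int d\tau(t)\int_{B\times\{t\}}h_t\wedge\alpha,\]
where the $h_t$ are holomorphic sections of $K\otimes E^*$. The constant $C$ depends only on the box.
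\end{lem}

\begin{proof}
In a holomorphic frame, $\mu$ and $\db^{\,t}\mu$ are complex measures $m$ and $l$ with $\partial m/\partial\bar z=-l$. Put $m'=m+\frac1{\pi z}*l$, the convolution being taken along the plaques. Then $\|m'-m\|\leq C\|l\|$, because $1/z$ is locally integrable, and $\partial m'/\partial\bar z=0$. Disintegrate $m'$ and apply Weyl's lemma.
\end{proof}

\begin{prop}\label{closed}
Suppose that $E$ is not obstructed, or that $E=K$ and the Poincar\'e inequality holds. Then every $\lambda\in C(E)^*$ which vanishes on $H(E)$ is of the form $\db^{\,t}\mu$.
\end{prop}

\begin{proof}
By the closed range theorem \cite[VII.5]{Yo}, it suffices to prove that $\db^{\,t}$ has closed range.

In the first case we claim that $\|\mu\|\leq C\|\db^{\,t}\mu\|$. Otherwise take $\mu_n$ of norm $1$ with $\|\db^{\,t}\mu_n\|\to0$, and let $\nu$ be a weak limit of the probability measures $|\mu_n|$. By Lemma \ref{local} and \eqref{logh}, in each box $|\mu_n|$ is within $o(1)$ of a measure satisfying \eqref{test} for $c=c_E-1$. So $\nu$ is a $(c_E-1)$-measure, a contradiction.

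In the second case $\mu$ is a current and the $h_t$ are functions. Let $Z$ be the space of closed currents. They have constant densities on the plaques, so $Z\subset\ker\db^{\,t}$. We claim that $\mathrm{dist}(\mu,Z)\leq C\|\db^{\,t}\mu\|$. Otherwise there are $\mu_n$ with
\[\mathrm{dist}(\mu_n,Z)=1,\qquad\|\mu_n\|\leq2,\qquad\|\db^{\,t}\mu_n\|\to0.\]
Take a finite partition of unity $(\chi_i)$ subordinate to flow boxes. Let $\mu_{n,i}$ be the approximation of $\mu_n$ given by Lemma \ref{local} in the $i$-th box, and write $h$ for its densities. Since $\sum\Delta\chi_i=0$,
\[\sum_i\iint\chi_i\,\Delta|h|\,dA\,d\tau=\sum_i\int\Delta\chi_i\,d\big(|\mu_{n,i}|-|\mu_n|\big)\longrightarrow0.\]
For holomorphic $h$, the function $\Delta|h|$ is a constant multiple of $|dh|^2/|h|$. So Cauchy--Schwarz gives $\sum_i\iint\chi_i|dh|\,dA\,d\tau\to0$. Put $\mu_n'=\sum\chi_i\mu_{n,i}$. Then $\|\mu'_n-\mu_n\|\to0$, and since $\sum d\chi_i=0$,
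\[\|d\mu'_n\|\leq\sum_i\|\chi_i\,d\mu_{n,i}\|+C\sum_i\|\mu_{n,i}-\mu_n\|\longrightarrow0,\]
the norms on the right being taken in the boxes. This contradicts the Poincar\'e inequality.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{abelian}}\label{proofs}

Assume one of the hypotheses of Proposition \ref{closed}. Let $x_1,\ldots,x_n$ be distinct points for which the evaluation map $H(E)\to\bigoplus E_{x_i}$ is not onto. After discarding some of them, there is a linear form $\lambda=\sum\lambda_i\delta_{x_i}$ vanishing on $H(E)$, with all $\lambda_i\in E_{x_i}^*$ non-zero. Write $\lambda=\db^{\,t}\mu$.

Let $L$ be the leaf of $x_1$. Test the equation on sections $\varphi_1(z)\varphi_2(t)e$, and let $\varphi_2$ decrease to the indicator function of a point. This shows that the restrictions of $\lambda$ and $\mu$ to $L$ satisfy the same equation. By Weyl's lemma, $\mu|_L$ is a meromorphic section $h$ of $K\otimes E^*$ on $L$. It satisfies $\int_L|h|\,dA<\infty$. Its poles are simple, and they are exactly the $x_i$ lying on $L$. We first show that $L$ must be compact.

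\smallskip
\textit{The unobstructed case.} Suppose that $L$ is not compact, and take $\varepsilon>0$ such that there is no $(c_E-1-\varepsilon)$-measure. For any $N$, the leaf contains disjoint balls $B_1,\ldots,B_N$ of radius $r_0$ which miss the poles. Let $q_j$ be their centers and $A_0$ their common area.

On any Riemann surface there is a bipolar Green function: a function with Laplacian $2\pi(\delta_{x_i}-\delta_{q_j})$ which is bounded away from these two points \cite[Chapter XVI]{Gam}. Add to it the radial function supported in $\overline B_j$ with Laplacian $2\pi(\delta_{q_j}-{\bf 1}_{B_j}/A_0)$. Average over $j$ and sum over the poles. We obtain a function $\phi$ on $L$, bounded above, with
\[\Delta\phi\geq2\pi\sum_{x_i\in L}\delta_{x_i}-\frac{2\pi n}{NA_0}.\]
For large $N$ we have $\Delta\log(|h|e^\phi)\geq c_E-1-\varepsilon$ on all of $L$. The finite measure $|h|e^\phi dA$, seen as a measure on $X$, is then a $(c_E-1-\varepsilon)$-measure. This is a contradiction.

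\smallskip
\textit{The case of the Poincar\'e inequality.} Suppose again that $L$ is not compact. It has infinite area, so closed currents give it no mass. Hence $\int_L|\varphi|\,dA\leq C\int_L|d\varphi|\,dA$ for $\varphi$ with compact support in $L$. Applied to $\varphi^2$, this shows that the bottom of the spectrum of $L$ is positive. So $L$ has a Green function $G_L<0$, normalized by $\Delta G_L(\cdot,x)=2\pi\delta_x$. The function $|h|\exp\sum_{x_i\in L} G_L(\cdot,x_i)$ is subharmonic and integrable. By the mean value inequality on balls of radius $r_0$, it tends to $0$ at infinity. It therefore vanishes, which is absurd.

\smallskip
This proves interpolation on non-compact leaves, and infinite dimensionality when such a leaf exists. Otherwise there are infinitely many compact leaves. On each of them $E$ has a non-zero holomorphic section $s$. This is clear for $E=K$. If $E$ is not obstructed, the mean of $c_E-1$ on the leaf is positive, since otherwise we could solve $\Delta u\geq c_E-1$ there. Thus $\deg E>\deg K$ and Riemann--Roch applies. Now choose the $x_i$ on distinct compact leaves, with $s(x_i)\neq0$. If evaluation were not onto, $hs$ would be a meromorphic form on a closed surface with exactly one pole, which is simple. The residue theorem excludes this.

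It remains to check the two examples in Theorem \ref{abelian}. Suppose that $\|\mu_n\|=1$ and $\|d\mu_n\|\to0$. The densities of $\mu_n$ have bounded variation on the plaques, and taking the modulus does not increase the variation. So a weak limit of $|\mu_n|$ gives an invariant transverse measure. If there is none, we conclude that $\|\mu\|\leq C\|d\mu\|$.

Finally let $X$ be the inverse limit of a tower $(\Sigma_n)$ with Cheeger constants bounded below, for instance a congruence tower over a closed arithmetic surface (see \cite{Lu}). Subtract from $\mu$ a multiple of the closed current given by the invariant measure, so that $\mu(dA)=0$. Its images $\mu_n$ on $\Sigma_n$ then satisfy $\|\mu_n\|\leq C\|d\mu_n\|\leq C\|d\mu\|$, and $\|\mu\|=\sup\|\mu_n\|$. Both theorems are proved.

\section{Random meromorphic sections}\label{random}

Here $c=c_E-1$, and $\nu$ is a $c$-measure of mass $1$. The group $\Aut$ acts on $Y$ by $y\gamma=y\circ\gamma$. Let $\tilde\nu$ be the rotation invariant lift of $\nu$ to $Y$. The first lemma is the analogue of a familiar property of harmonic measures (see \cite{Ma}).

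\begin{lem}\label{cocycle}
For $\tilde\nu$-almost every $y$ there is a function $u_y$ on $\D$, depending measurably on $y$, with $u_y(0)=0$ and $\Delta u_y\geq c\circ y$. For every $\gamma$ we have $u_{y\gamma}=u_y\circ\gamma-u_y(\gamma0)$ for almost every $y$, and
\begin{equation}\label{RN}
\int\Phi(y\gamma)\,e^{u_y(\gamma0)}\,d\tilde\nu(y)=\int\Phi\,d\tilde\nu
\end{equation}
for all Borel functions $\Phi\geq0$.
\end{lem}

\begin{proof}
Take a finite atlas, and the upper semicontinuous representatives of the $u_t$. The densities are positive almost everywhere on their plaques. By uniqueness of disintegration, holonomy preserves the class of the transverse measures, and almost always the $u_t$ of overlapping plaques differ by a constant on the overlap. The holonomy pseudogroup is countably generated, so the exceptional plaques lie in a saturated null set. Outside it, the $u_t$ continue along $y$ to a function on $\D$, defined up to a constant. We normalize it at $0$.

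Locally the points of $Y$ are written $y_tv$, where $t\mapsto y_t$ is a continuous lift of a transversal and $v\in\Aut$. Then $\tilde\nu=e^{u_t(v0)}\,dv\,d\tau(t)$, with $dv$ a Haar measure. Since $\Aut$ is unimodular, \eqref{RN} holds for $\Phi$ with small support and $\gamma$ near the identity. A partition of unity and the cocycle relation give the general case.
\end{proof}

Let $G(z,w)=\log|(z-w)/(1-\bar wz)|$. We refer to \cite{LP} for Poisson processes.

\begin{lem}\label{poisson}
Let $\Pi$ be a Poisson process on $\D$ whose intensity $\kappa$ satisfies $\int(1-|w|)^2d\kappa<\infty$. Then
\[V(z)=\int G(z,w)\,d(\Pi-\kappa)(w)\]
defines a random locally integrable function with $\Delta V\,dA=2\pi(\Pi-\kappa)$. The construction commutes with $\Aut$. For $s=\pm1$,
\begin{equation}\label{campbell}
\EE\,e^{sV(z)}=\exp\int\big(e^{sG}-1-sG\big)(z,w)\,d\kappa(w)
\end{equation}
whenever the integral is finite.
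\end{lem}

\begin{proof}
Let $V_r$ be the integral over $|w|<r$. For $r<r'$, the difference $V_{r'}-V_r$ is harmonic on $|z|<r$, with mean zero and variance $\int_{r\leq|w|<r'}G^2d\kappa$. Since $G=O(1-|w|)$ locally uniformly in $z$, these differences tend to $0$ locally uniformly in mean square as $r\to1$. The limit $V$ is the same for any exhaustion of $\D$, hence the equivariance. For $V_r$, \eqref{campbell} is the formula for the Laplace functional of $\Pi$. The same formula with $s=\pm2$, applied to $V_{r'}-V_r$, gives the uniform integrability needed to pass to the limit.
\end{proof}

Define a positive measure $\kappa_y$ on $\D$ by $2\pi\kappa_y=(\Delta u_y-c\circ y)\,dA$, and put
\[j(w)=|w|-1-\log|w|=\int_0^1\log^+\frac r{|w|}\,dr,\qquad W(y)=\exp\int j\,d\kappa_y .\]

\begin{lem}\label{integrable}
The function $W\geq1$ is $\tilde\nu$-integrable.
\end{lem}

\begin{proof}
By Jensen's formula, the mean of $u_y$ on $|z|=r$ is
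\[\int\log^+\frac r{|w|}\,\Big(d\kappa_y+\frac{c\circ y}{2\pi}\,dA\Big).\]
We have $j(w)\sim(1-|w|)^2/2$ near the unit circle, so $\int j\,dA<\infty$. Integrating in $r$ and using the convexity of the exponential, we get
\[W(y)\leq C\int_0^1\!\!\int_0^{2\pi}e^{u_y(re^{i\theta})}\,d\theta\,dr .\]
By \eqref{RN}, $\int e^{u_y(z)}d\tilde\nu(y)=1$ for every $z$.
\end{proof}

In particular Lemma \ref{poisson} applies to $\kappa_y$ for almost every $y$. Fix $\rho>0$. Take independent Poisson processes $\Pi_0,\Pi_+,\Pi_-$ with intensities $\kappa_y$, $\rho\,dA$, $\rho\,dA$, and potentials $V_0,V_+,V_-$. The function $U=u_y+V_0+V_+-V_-$ satisfies
\[\Delta U\,dA=c\circ y\;dA+2\pi(\Pi_0+\Pi_+-\Pi_-).\]
So there is a meromorphic section $h$ of $y^*(K\otimes E^*)$ on $\D$ with $|h|=e^U$. It is unique up to a constant of modulus $1$, which we choose uniformly at random. Almost surely its poles are simple and are the points of $\Pi_-$. The section attached to $y\gamma$ has the law of $e^{-u_y(\gamma0)}\gamma^*h$. Hence \eqref{campbell} gives
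\begin{equation}\label{mean}
\EE|h(\gamma0)|=b\,e^{u_y(\gamma0)}\,W(y\gamma),\qquad b=\exp\Big(\rho\int\frac{(1-|w|)^2}{|w|}\,dA\Big)<\infty .
\end{equation}
Splitting $V_-$ into the contributions of the hyperbolic ball $B(z,R)$ and of its complement, we also get
\begin{equation}\label{crowded}
\EE\big(|h(z)|\,{\bf 1}_{\{\Pi_-\text{ meets }B(z,R)\}}\big)=\theta\,\EE|h(z)|,
\end{equation}
where $\theta=1-\exp\big(-\rho\int_{B(0,R)}|w|^{-1}dA\big)$. For fixed $R$, this number tends to $0$ with $\rho$.

\section{Proof of Theorem \ref{converse}}\label{covering}

Let $\Omega$ be the compact space of functions $\omega:\D\to[0,1]$ which are $1$-Lipschitz for the hyperbolic metric. Let $\Aut$ act on $Y\times\Omega$ by composition on both factors. We define $\widehat X$ as the quotient of $Y\times\Omega$ by the rotations, and $\pi[y,\omega]=y(0)$. Above a flow box $(z,t)\mapsto y_t(z)$ of $X$, the space $\widehat X$ is the product $B\times T\times\Omega$. It is therefore laminated by the images of the orbits, and it covers $\Lam$. For $\omega_1=\max(0,1-\mathrm{dist}(0,\cdot))$, the pairs $(y,\omega_1)$ and $(y,\omega_1/2)$ have trivial stabilizers. So they lie on simply connected leaves.

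Suppose that $E$ is not obstructed. By Lemma \ref{criterion}, $\pi$ sends $(c_E\circ\pi-1)$-measures to $(c_E-1)$-measures, so $\pi^*E$ is not obstructed either. Theorem \ref{main} provides a section with different values at $[y,\omega_1]$ and $[y,\omega_1/2]$. It is not a pull-back.

Suppose now that $E$ is obstructed by $\nu$, and let $\sigma\in H(\pi^*E)$ have norm at most $1$. It defines holomorphic sections $\sigma_{y,\omega}$ of $y^*E$ on $\D$, with $\sigma_{y\gamma,\omega\circ\gamma}=\gamma^*\sigma_{y,\omega}$. We must show that they do not depend on $\omega$. Functions with compact support are dense in $\Omega$. So we fix $\omega_0\in\Omega$ supported in a ball $B(0,r)$, and we prove that the continuous function
\[\delta(y)=|\sigma_{y,\omega_0}(0)-\sigma_{y,0}(0)|\]
vanishes. Let $\varepsilon>0$. By compactness there is $R>2r$ such that $\sigma_{y,\omega}(0)$ changes by at most $\varepsilon$ when $\omega$ is modified outside $B(0,R-r)$.

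The idea is to choose $\omega$ so that the residues of $h(\sigma_{y,\omega}-\sigma_{y,0})$ tend to be positive, where $h$ is the random section of Section \ref{random}. At each pole $p$ of $h$ choose, uniformly and independently, an automorphism $\gamma_p$ with $\gamma_p(0)=p$. Put
\[F_p=\sigma_{y,\,\omega_0\circ\gamma_p^{-1}}-\sigma_{y,0},\]
so that $|F_p(p)|=\delta(y\gamma_p)$. Call $p$ \textit{good} if $\re\Res_p(hF_p)>0$. Let $\omega\in\Omega$ be the supremum of $0$ and of the functions $\omega_0\circ\gamma_p^{-1}$ for good $p$. Put $F=\sigma_{y,\omega}-\sigma_{y,0}$. Then $hF$ is a random meromorphic $1$-form on $\D$.

If no other pole is within distance $R$ of $p$, then on $B(0,R-r)$ the function $\omega\circ\gamma_p$ equals $\omega_0$ or $0$, according as $p$ is good or not. Hence
\begin{equation}\label{residue}
\re\Res_p(hF)\geq\big(\re\Res_p(hF_p)\big)^+-\varepsilon\,|\Res_ph| .
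\end{equation}
At the other poles the same inequality holds with $4$ in place of $\varepsilon$. Averaging over the phase of $h$ turns the first term on the right into $\frac1\pi\delta(y\gamma_p)|\Res_ph|$.

Adding a point $p$ to $\Pi_-$ multiplies $|h|$ by $e^{-G(\cdot,p)}$. This creates a residue of norm $c_0|h(p)|$, where $c_0>0$ is a universal constant. The Mecke formula \cite[Theorem 4.1]{LP} says that
\[\EE\sum_{p\in\Pi_-}\Psi(p,\Pi_-)=\rho\int\EE\,\Psi(p,\Pi_-+\delta_p)\,dA(p)\]
for measurable $\Psi\geq 0$. Let $\chi\geq0$ be a smooth function with compact support in $\D$ and $\int\chi\,dA=1$. Apply the Mecke formula to each term on the right of \eqref{residue}, use \eqref{mean} and \eqref{crowded}, and integrate in $y$ with \eqref{RN}. We obtain
\begin{equation}\label{lower}
\int\EE\sum_p\chi(p)\re\Res_p(hF)\,d\tilde\nu\;\geq\;c_0\,\rho\,b\int W\Big(\frac\delta\pi-\varepsilon-4\theta\Big)\,d\tilde\nu .
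\end{equation}
All these integrals converge absolutely, by Lemma \ref{integrable}.

The left side of \eqref{lower} is zero. Indeed, by Stokes' formula, $\sum\chi(p)\Res_p(hF)$ is a constant multiple of $\int d\chi\wedge hF$. Let $A_y=\EE(hF)$ and $A=\int A_y\,d\tilde\nu(y)$. By \eqref{mean} and \eqref{RN}, $A$ is a locally integrable $1$-form on $\D$. Multiplying $h$ by a positive constant does not change the good poles, so $\gamma^*A_y=e^{u_y(\gamma0)}A_{y\gamma}$. By \eqref{RN}, $A$ is invariant under $\Aut$. Therefore $A=0$.

Let $\rho$ tend to $0$, and then $\varepsilon$. We find $\int W\delta\,d\tilde\nu=0$. The support of $\nu$ is saturated, because its densities are positive almost everywhere on the plaques. By minimality $\tilde\nu$ has full support. So $\delta=0$, and the theorem is proved.

\section{The universal solenoid}\label{sol}

Let $\D/\Gamma$ be a closed surface, and $(\Gamma_n)$ a decreasing sequence of normal subgroups of finite index, cofinal among all subgroups of finite index. The \textit{universal solenoid} \cite{Su2} is the inverse limit $S$ of the surfaces $\Sigma_n=\D/\Gamma_n$. Equivalently $S=(\D\times\widehat\Gamma)/\Gamma$, where $\widehat\Gamma$ is the profinite completion. Haar measure on $\widehat\Gamma$ is an invariant transverse measure.

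Let $\mathcal J$ be the space of smooth complex structures on the oriented leaves, with the topology of uniform convergence of all leafwise derivatives. Beltrami coefficients with respect to any one of them identify $\mathcal J$ with an open set of a Fr\'echet space. So $\mathcal J$ is a Baire space. Averaging over the fibers of $S\to\Sigma_n$ shows that the structures pulled back from the $\Sigma_n$ are dense.

Fix a complex structure $J_0$ on some $\Sigma_k$, and a relatively compact disc $\{|w|<2r\}$ in a holomorphic chart $w$. In the next lemma, the $\Sigma_n$ with $n\geq k$ carry $J_0$ and its hyperbolic metric.

\begin{lem}\label{perturb}
Let $\mathcal V$ be a neighborhood of $J_0$ in $\mathcal J$, and $\varepsilon'>0$. On some $\Sigma_{n'}$ there are a Beltrami coefficient $m$ defining a point of $\mathcal V$, a smooth function $g$, and a smooth function $\ell\geq0$ supported above $\{|w|<r\}$, such that
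\begin{equation}\label{almost}
\int|\db g-m\,\partial g-\ell\,d\bar w|\,dA<\varepsilon'\int\ell\,dA .
\end{equation}
\end{lem}

\begin{proof}
The injectivity radius $R$ of $\Sigma_n$ tends to infinity with $n$. Choose $p\in\Sigma_n$ and an isometric holomorphic coordinate $\zeta:B(p,R)\to\D$ centered at $p$. Let $\beta$ be the meromorphic $1$-form on $\Sigma_n$ whose only pole is $p$, with principal part $d\zeta/\zeta^2$, and whose periods are purely imaginary.

Let $D_i$ be the lifts of $\{|w|<2r\}$ to $\Sigma_n$, with centers $x_i$. Choose $d$, independent of $n$, such that the balls $B(x_i,d)$ cover $\Sigma_n$ and contain the $D_i$. Let $I$ be the set of $i$ with $\mathrm{dist}(x_i,p)>2d+1$. Fix a non-zero smooth function $0\leq\eta\leq1$ supported in $\{|w|<r\}$. For $i\in I$, write $\beta=\beta_i\,dw$ on $D_i$, and put
\[M_i=\sup_{D_i}|\beta_i|,\qquad b_i=\frac1{M_i}\int_{D_i}\eta\,|\beta_i|^2\,dA .\]

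\textit{We claim that $\sum_{i\in I} b_i$ tends to infinity with $n$.} On each circle $|\zeta|=s$ we have $|\oint\zeta\beta|=2\pi$, so $\oint|\beta|\geq2\pi$. Hence
\[\Lambda:=\int_{\Sigma_n\setminus B(p,3d+1)}|\beta|\,dA\geq2\pi(R-3d-1).\]
Cauchy's formula for $\beta-d\zeta/\zeta^2$, on circles of hyperbolic radius between $3d+1$ and $3d+2$, gives
\[\int_{\Sigma_n\setminus B(p,1)}|\beta|\,dA\leq C(\Lambda+1).\]
Next, for each $t>0$ there is $C_t$, independent of large $n$ and of $i\in I$, such that
\[\int_{B(x_i,d)}|\beta|\,dA\leq C_t\,b_i+t\int_{B(x_i,2d)}|\beta|\,dA .\]
Indeed these balls, with their discs $D_i$, are copies of a single model. If the inequality failed for all $C_t$, normal families would give a non-zero holomorphic form on this model vanishing where $\eta>0$. The balls $B(x_i,2d)$ with $i\in I$ miss $B(p,1)$ and overlap boundedly. Summing, we get $\Lambda\leq C_t\sum b_i+Ct(\Lambda+1)$. The claim follows by fixing $t$ small.

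Let $\chi(\zeta)$ be a fixed cut-off function, supported in $B(p,1)$ and equal to $1$ near $p$. The form $\alpha=\beta+d(\chi/\zeta)$ is smooth and closed, with imaginary periods. The norm $\int|\alpha^{0,1}|\,dA$ does not depend on $n$. Choose a real closed form $\vartheta$ with $\int|\vartheta|\,dA\leq1$ such that the periods of $\alpha+i\vartheta$ lie in $2\pi i{\bf Q}$. For an integer $N$, the function
\[g_N=\exp\Big(\frac1N\int(\alpha+i\vartheta)\Big)\]
is single valued on a finite covering of $\Sigma_n$, hence on some $\Sigma_{n'}$. Since $\re\alpha$ is exact, $|g_N|\to1$ uniformly as $N\to\infty$. Each derivative of $g_N$ of positive order tends to $0$ uniformly.

Put $g=Ng_N$. Above the $D_i$ with $i\in I$, define
\[m=-\delta\,\eta\,\frac{\overline{g_N\beta_i}}{M_i}\,\frac{d\bar w}{dw},\qquad \ell=\delta\,\eta\,\frac{|g_N\beta_i|^2}{M_i},\]
and extend both by zero. By Cauchy's estimates, each derivative of $\beta_i/M_i$ is bounded on the support of $\eta$, independently of $i$ and $n$. So we can fix $\delta>0$, independently of $n$, such that $m$ defines a point of $\mathcal V$ for large $N$. We have
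\[\db g-m\,\partial g-\ell\,d\bar w=g_N\big(\alpha^{0,1}+i\vartheta^{0,1}-im\,\vartheta^{1,0}\big).\]
Divide all integrals by the degree of $\Sigma_{n'}\to\Sigma_n$. For large $N$, the left side of \eqref{almost} is then bounded independently of $n$, while $\int\ell\,dA\geq\frac\delta2\sum b_i$. By the claim, it suffices to take $n$ large and then $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solenoid}]
Take a countable basis of $\D\times\widehat\Gamma$ made of products of a small disc with a coset of the closure of some $\Gamma_k$. Let $U\subset S$ be the image of one of them, with the vector field $v=\partial/\partial x$. Let $\|\cdot\|$ be the uniform norm for a fixed metric. We denote by $\mathcal N(U,\varepsilon)$ the set of $J\in\mathcal J$ for which every abelian differential $\sigma$ satisfies $\re\sigma(v)\leq\varepsilon\|\sigma\|$ at some point of $U$.

A non-zero abelian differential has a multiple for which $\re\sigma(v)$ is bounded below by a positive constant on some $U$. So $H(K)=0$ when $J$ belongs to all the $\mathcal N(U,1/n)$. By Baire's theorem, it suffices to show that $\mathcal N(U,\varepsilon)$ has dense interior.

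Let $J_0$ be pulled back from $\Sigma_k$, with $k$ so large that $U$ and $v$ are pulled back from $\Sigma_k$ too. Choose the disc $\{|w|<2r\}$ in the image of $U$, with $dw(v)$ uniformly close to $1$. Let $J$ have Beltrami coefficient $m'$ with respect to $J_0$. Above the disc, an abelian differential for $J$ is written $\sigma=f\,(dw+m'd\bar w)$. If the disc and the neighborhood $\mathcal V$ of $J_0$ are small enough, then $|\sigma(v)-f|\leq\frac\varepsilon2\|\sigma\|$ there, for all $J\in\mathcal V$.

Take $m,g,\ell$ from Lemma \ref{perturb}, and pull them back to $S$. The strict inequality \eqref{almost}, with integrals over $S$, persists when $m$ is replaced by any $m'$ close to it. Let $\sigma$ be an abelian differential for such an $m'$, and $\sigma^{1,0}$ its component of type $(1,0)$ for $J_0$. Since $\sigma$ is closed and the transverse measure is invariant,
\[0=\int_S\sigma\wedge dg=\int_S\sigma^{1,0}\wedge(\db g-m'\partial g).\]
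Consequently
\[\Big|\int_Sf\,\ell\;i\,dw\wedge d\bar w\Big|\leq C\varepsilon'\,\|\sigma\|\int_S\ell\;i\,dw\wedge d\bar w,\]
where $C$ depends only on $J_0$ and on the disc. Choose $\varepsilon'$ with $C\varepsilon'\leq\varepsilon/2$. Then $\re f\leq\frac\varepsilon2\|\sigma\|$ at some point of the support of $\ell$, and $\re\sigma(v)\leq\varepsilon\|\sigma\|$ there. Thus $\mathcal V$ contains a non-empty open subset of $\mathcal N(U,\varepsilon)$, as required.
\end{proof}

\end{document}
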